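\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}

\title{Dynamic Evidence Disclosure Revisited:\\ One Inequality for Good and Bad News}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knoepfle and Salmi show that a benevolent designer who controls the evidence generated by forward-looking adopters should publish bad news at once and hold good news until a single date. We give a short proof that this policy is optimal and of the properties that all optimal policies share. Under any policy, an agent's plan is a lottery over payment dates that less patient agents are free to copy. Jensen's inequality then caps the payoff of every type. The simple policy meets the caps, and the equality case gives the necessary conditions. The argument also delivers optimal payoffs in closed form and identifies the boundary cases in which the original statement needs amending.
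\end{abstract}

\noindent Keywords: social experimentation, dynamic disclosure, evidence, time lotteries

\section{Introduction}

A new vaccine or a new piece of software reveals its quality only through use. Whoever adopts first carries the risk, and whoever waits collects the information. An authority that gathers the experience of early adopters must therefore think about timing. Each report it promises to publish helps later adopters, but also gives today's adopters a reason to hold back.

\citet{KS}, henceforth KS, solve this problem for agents who differ in patience and can generate both good and bad evidence. Their main theorem has two parts. First, every optimal policy releases the bad news generated by one type of agent as the next type starts to experiment, and withholds good news at least until the last experimenting type starts (their Proposition~4). Second, one optimal policy publishes bad news immediately and good news at a single date (their Proposition~5).

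This paper gives a short proof of both parts. The original proof first improves an arbitrary policy through a sequence of perturbations, each of which must preserve feasibility and incentives. After four lemmas it arrives at a finite-dimensional program, whose Lagrange multipliers are bounded by backward induction. Further arguments give existence and turn a solution into the simple policy. We replace these steps by a direct bound on each type's payoff.

The bound rests on one observation. Consider an agent who plans to invest at a given date unless news arrives first. Good news moves part of his expected return to earlier dates, but leaves its \emph{undiscounted total} unchanged. His entire plan, viewed from time zero, is thus a prize of known size paid at a random date. Feasibility limits the size of the prize. Incentive compatibility limits its value to the preceding, less patient type, who could adopt the same plan. Given these two limits, the more patient agent does best with the largest prize paid at a sure date. The largest prize requires that all available bad news be released, and a sure date requires that no good news come out early.

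Section~\ref{sec:model} sets out the model. Section~\ref{sec:results} states the results, including a formula for the designer's value. Section~\ref{sec:discussion} shows by example that the original statement needs two small amendments. Apart from these, we prove it in full. The appendix contains the proofs, which use no result of KS.

\subsection{Related literature}

The model and the theorem are due to KS, and theirs is the only earlier proof we know of. We also take several ingredients from them. They use Jensen's inequality to pool good news, both when no other news exists (their Proposition~2) and within the phase of one type (their Lemma~3). They evaluate each type's payoff at its first investor. Our dates $t_i$ come from their equilibrium under pure bad news, and our welfare formula extends the one they obtain under pure good news. What we add is the use of Jensen's inequality on an agent's whole plan, as a bound valid for all policies. This treats bad news, good news within a phase and good news across phases in one step.

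The inequality itself is classical. It is Lyapunov's moment inequality or, in economic terms, the comparison of certainty equivalents in \citet{Pratt}. \citet{DDGO} study risk attitudes toward time lotteries. \citet{OSY} use the greater taste of impatient agents for timing risk to screen them, and \citet{SSS} show how relative patience decides between gradual and abrupt disclosure to one receiver.

Adoption by forward-looking agents under transparency is analyzed by \citet{FI}. \citet{CEIY} and \citet{LL} study related design problems in which the designer sends recommendations and is not confined to hard evidence.

\section{Model}\label{sec:model}

We use the model of KS with joint good and bad news.

\medskip\noindent
\textbf{Environment.} Time $t\ge0$ is continuous. Each agent $\theta\in[0,F_n]$ may make one irreversible investment. It pays $v_G>0$ in the good state and $v_B<0$ in the bad state. Write $v(x)=xv_G+(1-x)v_B$. The prior probability $x_0\in(0,1)$ of the good state satisfies $v(x_0)>0$. Let $0=F_0<F_1<\dots<F_n$. Agents in $(F_{i-1},F_i]$ have type $i$, mass $f_i=F_i-F_{i-1}$ and discount rate $r_i$, where $r_1>\dots>r_n>0$. Agent $0$ has type $1$.

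\medskip\noindent
\textbf{Evidence generation.} To \emph{experiment} is to invest before any evidence is disclosed. The mass $q_t\in[0,F_n]$ of agents who experiment by time $t$ is non-decreasing and right-continuous, with $q_{0-}=0$. A mass $z$ of experimenters generates conclusive good evidence with probability $G(z)$ in the good state, and conclusive bad evidence with probability $B(z)$ in the bad state. The functions $G,B\colon[0,F_n]\to[0,1)$ are continuous, strictly increasing and zero at zero.\footnote{KS also assume differentiability, which we do not need.}

\medskip\noindent
\textbf{Evidence disclosure.} A policy is a pair of non-negative, non-decreasing, left-continuous functions $(H^B,H^G)$. Here $H^\omega_t$ is the probability, in state $\omega$, that evidence is made public strictly before $t$.

\medskip\noindent
\textbf{Updating.} Let $x(z)$ be the posterior probability of the good state when a mass $z$ has generated no evidence. We measure evidence in payoff units:
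\begin{align*}
A(z)&=x_0v_G+(1-x_0)v_B(1-B(z)), & P(z)&=x_0v_G\,G(z),\\
a_t&=x_0v_G+(1-x_0)v_B(1-H^B_t), & p_t&=x_0v_G\,H^G_t .
\end{align*}
Thus $A(z)$ is the undiscounted return from investing unless there is bad evidence, and $P(z)$ is the return from investing only if there is good evidence. Both are continuous and strictly increasing, and $A(0)=v(x_0)>0$. By Bayes' rule, $v(x(z))$ has the sign of $A(z)-P(z)$. We abbreviate $A_i=A(F_i)$ and $P_i=P(F_i)$.

\medskip\noindent
\textbf{Payoffs.} An agent invests as soon as he sees good news and stays out after bad news. If type $i$ plans to experiment at $t\in[0,\infty]$ in the absence of news, he obtains
\begin{align}
U_i(t)&=\int_{[0,t)}e^{-r_is}\de p_s+e^{-r_it}(a_t-p_t)\label{eq:U}\\
&=\int_0^t r_ie^{-r_is}p_s\de s+e^{-r_it}a_t.\label{eq:Uparts}
\end{align}
The measure $\de p$ gives mass $p_t$ to $[0,t)$, and the second line follows by integration by parts. The last term in each line is zero for $t=\infty$.

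\subsection{The designer's problem}

An outcome $(H^B,H^G,q)$ is \emph{feasible} if $H^B_t\le B(q_{t-})$ and $H^G_t\le G(q_{t-})$ for all $t$. Equivalently, $a_t\le A(q_{t-})$ and $p_t\le P(q_{t-})$. It is \emph{incentive compatible} if, for each type $i$ and each agent $\theta$ of that type, the date $\tau(\theta)=\inf\{t\colon q_t\ge\theta\}$ maximizes $U_i$ on $[0,\infty]$. We call an outcome with both properties \emph{admissible}. All agents of type $i$ then receive $V_i=\max_tU_i(t)$, and the designer solves
\begin{equation}\label{eq:problem}
\sup\Big\{\sum_{i=1}^n f_iV_i\ \colon\ (H^B,H^G,q)\text{ is admissible}\Big\}.
\end{equation}

\section{The largest prize at a sure date}\label{sec:results}

Set $t_0=0$ and, for $i=1,\dots,n$,
\[
t_i=t_{i-1}+\frac1{r_i}\log\frac{A_i}{A_{i-1}},\qquad
\bar t_i=t_i+\frac1{r_i}\log\frac{P_i}{A_i}.
\]
Then $t_0<t_1<\dots<t_n$. These numbers are chosen so that type $i$ assigns the same value to three dated prizes:
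\begin{equation}\label{eq:w}
w_i:=A_{i-1}e^{-r_it_{i-1}}=A_ie^{-r_it_i}=P_ie^{-r_i\bar t_i}.
\end{equation}

\subsection{Necessary conditions}

Every admissible outcome has $q_\infty>0$, since otherwise nothing is disclosed and $U_i(0)=A_0>0=U_i(\infty)$. The \emph{last type to experiment} is the type $\bar n$ with $F_{\bar n-1}<q_\infty\le F_{\bar n}$. For $0\le i<\bar n$, type $i+1$ starts to experiment at the finite date $T_i=\inf\{t\colon q_t>F_i\}$.

\begin{proposition}\label{prop:necessary}
Every solution of \eqref{eq:problem} has the following properties.
\begin{enumerate}
\item Bad news is out once the next type starts: $H^B_t\ge B(F_i)$ whenever $i<\bar n$ and $t>T_i$.
\item Good news is withheld until the last type starts: $H^G_t=0$ for $t<T_{\bar n-1}$.
\item If $\bar n<n$, then $q_\infty=F_{\bar n}$ and $v(x(F_{\bar n}))<0$. Moreover, all good news is released at the single date $\bar t=\bar t_{\bar n}\in(T_{\bar n-1},\infty)$, so that $H^G_t=0$ for $t\le\bar t$ and $H^G_t=G(F_{\bar n})$ for $t>\bar t$.
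\end{enumerate}
The one exception is the knife-edge case $v(x(F_{n-1}))=0$. There, if $\bar n=n$, part~2 holds with $t_{n-1}$ in place of $T_{n-1}$, and if $\bar n=n-1$, part~3 holds with $v(x(F_{\bar n}))=0$.\footnote{KS write a release at $\bar t$ with the cases $t<\bar t$ and $t\ge\bar t$. We use the left-continuous version throughout. By \eqref{eq:Uparts}, the value of $H^G$ at one date affects no payoff.}
\end{proposition}

To see the logic, take the first agent of type $i+1$ to experiment. By \eqref{eq:U}, his payoff is the discounted value of non-negative payments whose total does not depend on good news. Only a mass $F_i$ has experimented before him, so the total is at most $A_i$. Type $i$ could claim the same payments, so he values them at no more than $V_i$. Jensen's inequality combines these facts into
\[
\frac{V_{i+1}}{A_i}\le\Big(\frac{V_i}{A_i}\Big)^{r_{i+1}/r_i}.
\]
Starting from $V_1\le A_0$, this gives $V_i\le w_i$ for every type that experiments. Types that never experiment are compared with type $\bar n$ in the same way, with $P_{\bar n}$ as the largest total. An outcome with $\bar n=m$ therefore yields welfare of at most
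\[
W_m=\sum_{k\le m}f_kw_k+\sum_{k>m}f_kP_me^{-r_k\bar t_m}.
\]
The largest of these bounds is attained, so every inequality binds at an optimum. This forces each total to be maximal and to be paid at one date.

\subsection{A simple optimal policy}

\begin{proposition}\label{prop:simple}
Let $m$ be the largest index that maximizes $W_m$ over $\{1,\dots,n\}$, and let $\bar t=\max\{t_m,\bar t_m\}>0$. The value of \eqref{eq:problem} is $W_m$. It is attained by an outcome in which
\begin{itemize}
\item bad news is never delayed: $H^B_t=B(q_{t-})$ for all $t$;
\item good news is released only at $\bar t$: $H^G_t=0$ for $t\le\bar t$, and $H^G_t=G(q_{\bar t-})$ for $t>\bar t$.
\end{itemize}
\end{proposition}

\paragraph{Welfare effects.} Because the bounds apply type by type, they also give the Pareto comparison in Lemma~2 of KS. Call an admissible outcome \emph{transparent} if $H^B_t=B(q_{t-})$ and $H^G_t=G(q_{t-})$ for all $t$.

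\begin{corollary}\label{cor:pareto}
Relative to any transparent outcome, every solution of \eqref{eq:problem} leaves type $1$ equally well off and makes every other type strictly better off.
\end{corollary}

\paragraph{Adoption dynamics.} The outcome in Proposition~\ref{prop:simple} is explicit. Define $q^*$ on $[0,t_n]$ by
\begin{equation}\label{eq:path}
A(q^*_t)=w_ie^{r_it}\qquad\text{for }t\in[t_{i-1},t_i].
\end{equation}
By \eqref{eq:w}, this path is continuous and strictly increasing, with $q^*_{t_i}=F_i$. While type $i$ experiments, the prize grows at exactly his discount rate. The \emph{simple outcome with cutoff $m$} follows this path until type $m$ has finished:
\begin{equation}\label{eq:simple}
q_t=q^*_{\min\{t,t_m\}},\qquad H^B_t=B(q_t),\qquad H^G_t=G(F_m)\,\mathbf 1\{t>\bar t\},
\end{equation}
where $\bar t=\max\{t_m,\bar t_m\}$. Types above $m$ invest only if good news is released.

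\section{Discussion}\label{sec:discussion}

\subsection{Boundary cases}

Proposition~\ref{prop:necessary} departs from KS in two ways. They make no exception for $v(x(F_{n-1}))=0$, and the text introducing their Proposition~4 asserts $q_\infty=F_{\bar n}$ even when $\bar n=n$. One example shows that both amendments are needed.

Let $n=2$, $F_1=1$, $F_2=2$, $x_0=1/2$, $v_G=4$ and $v_B=-2$. Take $B(z)=1-2^{-z}$ and $G(z)=1-4^{-z}$. Then $A_0=1$ and $A_1=P_1=3/2$, so $v(x(F_1))=0$. Suppose that type $1$ experiments at time $0$, and that the designer releases all evidence generated by type $1$ at $t_1$ and nothing else. Then
\[
U_k(t)=e^{-r_kt}\quad\text{for }t\le t_1,\qquad U_k(t)=\tfrac32e^{-r_kt_1}\quad\text{for }t\in(t_1,\infty].
\]
The second expression equals $1$ for $k=1$ and exceeds $1$ for $k=2$. So time $0$ is optimal for type $1$, and any date $T\in(t_1,\infty]$ is optimal for type $2$. Each choice of $T$ gives welfare $W_1=W_2$ and hence solves \eqref{eq:problem}. With $T=\infty$, we have $\bar n<n$ although $v(x(F_{\bar n}))=0$. With $T<\infty$, we have $\bar n=2$ although good news is released before $T_1=T$.

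Now keep the same policy but merge all agents into one type with rate $r_1$. Let half of them experiment at time $0$ and the others never. Everyone receives $A_0$, so this admissible outcome is optimal. It has $q_\infty<F_{\bar n}$, and the knife-edge condition does not hold.

\subsection{Concluding remarks}

The opposite treatment of good and bad news has a common source. For an agent who experiments, bad news sets the size of the prize, while early good news spreads its payment over time. Less patient agents value that spread relatively more, so it is a costly way to reward patient ones. Once this is taken into account, the designer's problem comes down to comparing the $n$ numbers $W_1,\dots,W_n$.

\appendix

\section{Main proofs}

\subsection{Proof of Propositions \ref{prop:necessary} and \ref{prop:simple}}

We first bound payoffs, then attain the bounds, and finally read off the equality case. For a non-negative measure $\mu$ on $[0,\infty)$, let $L_i(\mu)=\int e^{-r_is}\de\mu(s)$. Let $\delta_t$ denote the unit mass at $t$.

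\begin{lemma}\label{lm:jensen}
Let $i<k$, $M>0$ and $t\in\mathbb R$. If $\mu$ has total mass at most $M$ and $L_i(\mu)\le Me^{-r_it}$, then $L_k(\mu)\le Me^{-r_kt}$, with equality only if $\mu=M\delta_t$.
\end{lemma}

\begin{proof}
Let $S$ be a random date with law $\mu/M$ on $[0,\infty)$, and $S=\infty$ with the remaining probability. Since $0<r_k/r_i<1$, Jensen's inequality gives
\[
L_k(\mu)/M=\E\big[(e^{-r_iS})^{r_k/r_i}\big]\le\big(\E[e^{-r_iS}]\big)^{r_k/r_i}\le e^{-r_kt}.
\]
By strict concavity, equality throughout requires $e^{-r_iS}=e^{-r_it}$ almost surely.
\end{proof}

Fix an admissible outcome and $0\le i<\bar n$. We describe the plan of the first experimenter of type $i+1$ by a measure. For $\theta$ slightly above $F_i$, the date $\tau(\theta)$ is finite and optimal for type $i+1$, and it decreases to $T_i$ as $\theta\downarrow F_i$. Moreover,
\[
p_{T_i}\le p_{\tau(\theta)}\le a_{\tau(\theta)}\le A(\theta).
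\]
The middle inequality follows from \eqref{eq:U} and $U_{i+1}(\tau(\theta))\ge U_{i+1}(\infty)$. The last follows from feasibility and $q_{\tau(\theta)-}\le\theta$. Hence the monotone limit $M_i=\lim_{\theta\downarrow F_i}a_{\tau(\theta)}$ lies in $[p_{T_i},A_i]$, and
\begin{equation}\label{eq:mu}
\mu_i=\de p\big|_{[0,T_i)}+(M_i-p_{T_i})\,\delta_{T_i}
\end{equation}
is a non-negative measure of mass $M_i\le A_i$. By \eqref{eq:Uparts}, for every type $j$,
\[
\lim_{\theta\downarrow F_i}U_j(\tau(\theta))=\int_0^{T_i}r_je^{-r_js}p_s\de s+e^{-r_jT_i}M_i=L_j(\mu_i).
\]
It follows that
\begin{equation}\label{eq:mimic}
L_j(\mu_i)\le V_j\ \text{ for all }j,\qquad L_{i+1}(\mu_i)=V_{i+1}.
\end{equation}

\begin{lemma}\label{lm:bound}
In an admissible outcome with $\bar n=m$:
\begin{enumerate}
\item[(a)] for $0\le i<m$, we have $V_{i+1}\le w_{i+1}$, with equality only if $\mu_i=A_i\delta_{t_i}$;
\item[(b)] for $k>m$, we have $V_k\le P_me^{-r_k\bar t_m}$, with equality only if $\de p=P_m\delta_{\bar t_m}$.
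\end{enumerate}
In particular, welfare is at most $W_m$.
\end{lemma}

\begin{proof}
(a) Since $\mu_0$ has mass at most $A_0$, we have $V_1=L_1(\mu_0)\le A_0=w_1$, with equality only if $\mu_0=A_0\delta_0$. For $i\ge1$, \eqref{eq:mimic} and induction give $L_i(\mu_i)\le V_i\le w_i=A_ie^{-r_it_i}$. Lemma~\ref{lm:jensen} yields $V_{i+1}=L_{i+1}(\mu_i)\le A_ie^{-r_{i+1}t_i}=w_{i+1}$, together with the equality case.

(b) Type $k$ never experiments, so $V_k=L_k(\de p)$. The measure $\de p$ has mass at most $P(q_\infty)\le P_m$, and $L_m(\de p)=U_m(\infty)\le V_m\le w_m=P_me^{-r_m\bar t_m}$. Apply Lemma~\ref{lm:jensen}.
\end{proof}

We turn to attainment. For $t\in[0,t_n]$, let $u_k(t)=e^{-r_kt}A(q^*_t)$. By \eqref{eq:path}, $u_k(t)=w_ie^{(r_i-r_k)t}$ on $[t_{i-1},t_i]$. Therefore
\begin{equation}\label{eq:peak}
u_k\text{ rises strictly until }t_{k-1},\text{ equals }w_k\text{ on }[t_{k-1},t_k],\text{ and then falls.}
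\end{equation}
Also, by the definition of $\bar t_m$,
\begin{equation}\label{eq:wait}
P_me^{-r_k\bar t_m}=u_k(t_m)\,(P_m/A_m)^{1-r_k/r_m}.
\end{equation}

\begin{lemma}\label{lm:attain}
\leavevmode
\begin{enumerate}
\item[(a)] If $m<n-1$ and $P_m\le A_m$, then $W_m<W_n$. If $m=n-1$, then $W_m-W_n$ has the sign of $P_m-A_m$.
\item[(b)] If $m=n$ or $P_m>A_m$, then the simple outcome \eqref{eq:simple} is admissible and meets every bound in Lemma~\ref{lm:bound}. Its welfare is $W_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $W_m-W_n=\sum_{k>m}f_k(P_me^{-r_k\bar t_m}-w_k)$. By \eqref{eq:peak}, $u_k(t_m)$ equals $w_k$ for $k=m+1$ and is smaller for $k>m+1$. Both claims follow from \eqref{eq:wait}, where the exponent is positive for $k>m$.

(b) The outcome is feasible because $q$ is continuous, starts at $0$ and equals $F_m$ from $t_m\le\bar t$ on. The payoff $U_k$ equals $u_k$ on $[0,t_m]$, falls on $[t_m,\bar t]$, and satisfies
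\[
U_k(t)=P_me^{-r_k\bar t}+(A_m-P_m)e^{-r_kt}\qquad\text{for }t\in[\bar t,\infty].
\]
If $P_m\le A_m$, then $m=n$ and $U_k$ is non-increasing after $t_n$. By \eqref{eq:peak}, every date in $[t_{k-1},t_k]$ is optimal for type $k$ and yields $w_k$.

If $P_m>A_m$, then $\bar t=\bar t_m$ and $U_k$ rises on $[\bar t,\infty]$. So we need only compare $[0,t_m]$ with $t=\infty$, whose payoff is \eqref{eq:wait}. For $k\le m$, we get $U_k(\infty)\le u_k(t_m)\le w_k$, so every date in $[t_{k-1},t_k]$ is again optimal. For $k>m$, we get $U_k(\infty)>u_k(t_m)=\max_{[0,t_m]}u_k$, so $t=\infty$ is optimal. In both cases, $q$ prescribes optimal dates and the payoffs equal the bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
Let $m$ be the largest maximizer of $W_m$. By Lemma~\ref{lm:bound}, no admissible outcome yields more than $W_m$. By Lemma~\ref{lm:attain}(a), either $m=n$ or $P_m>A_m$. By Lemma~\ref{lm:attain}(b), the outcome \eqref{eq:simple} yields $W_m$. It has the stated form because $q$ is continuous and $q_{\bar t-}=F_m$.
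\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Take a solution and let $m=\bar n$. Its welfare equals $\max_jW_j$ and is at most $W_m$. Hence $m$ maximizes $W_j$, and every bound in Lemma~\ref{lm:bound} holds with equality.

\emph{Part 1.} For $i<m$, we have $\mu_i=A_i\delta_{t_i}$, so $M_i=A_i$. If $t>T_i$, then $\tau(\theta)\le t$ for $\theta$ slightly above $F_i$. Thus $a_t\ge M_i=A_i$, which means $H^B_t\ge B(F_i)$.

\emph{Parts 2 and 3.} Comparing $\mu_{m-1}=A_{m-1}\delta_{t_{m-1}}$ with \eqref{eq:mu} shows that $t_{m-1}\le T_{m-1}$ and that $H^G_t=0$ for $t\le t_{m-1}$. It also shows that
\begin{equation}\label{eq:atom}
T_{m-1}=t_{m-1}\quad\text{unless $\de p$ has an atom of size $A_{m-1}$ at $t_{m-1}$.}
\end{equation}

Suppose $m<n$. Then $\de p=P_m\delta_{\bar t_m}$, which is the claimed form of $H^G$, and feasibility forces $q_\infty=F_m$. Since $W_m\ge W_n$, Lemma~\ref{lm:attain}(a) gives $P_m\ge A_m$, with equality only if $m=n-1$. So $v(x(F_m))<0$ outside the stated exception. In either case $\bar t_m\ge t_m>t_{m-1}$, so \eqref{eq:atom} gives $T_{m-1}=t_{m-1}<\bar t_m$.

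Suppose $m=n$. Part~2 holds unless $T_{n-1}>t_{n-1}$. In that event, \eqref{eq:atom} and feasibility give $A_{n-1}\le p_{T_{n-1}}\le P_{n-1}$. This requires $n\ge2$, because $P_0=0$. Since $W_n\ge W_{n-1}$, Lemma~\ref{lm:attain}(a) also gives $P_{n-1}\le A_{n-1}$. Hence $v(x(F_{n-1}))=0$, which is the stated exception.
\end{proof}

\subsection{Proof of Corollary \ref{cor:pareto}}

A solution with $\bar n=m$ pays each type its bound in Lemma~\ref{lm:bound}. If $m=n-1$ and $P_m=A_m$, these bounds coincide with those for $m=n$. By Lemma~\ref{lm:attain}, we may thus take the solution to be a simple outcome with $m=n$ or $P_m>A_m$.

Consider a transparent outcome with last type $\ell$. Its path $q$ has no jump, even at $0$: a jump in $q$ makes $a$ jump upward, and by \eqref{eq:Uparts} the agents concerned would gain from a short delay. For $0<\theta<q_\infty$ we therefore have $P(\theta)=p_{\tau(\theta)}\le a_{\tau(\theta)}=A(\theta)$. This implies $\ell\le m$ and $P(q_\infty)\le A_\ell$.

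Types $k\le\ell$ receive at most $w_k$, their payoff in the simple outcome. For $k>\ell$, Lemma~\ref{lm:jensen} with $\mu=\de p$, $i=\ell$, $M=A_\ell$ and $t=t_\ell$ gives $V_k\le u_k(t_\ell)$. Type $k$ can secure this amount in the simple outcome by experimenting at $t_\ell$. For $k\ge2$ these bounds are strict: $p$ is continuous, so the relevant measure, $\mu_{k-1}$ or $\de p$, has a non-zero atomless part. Type $1$ receives $A_0$ in both outcomes. \qed

\end{document}
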